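# Positive Traces on Quantized Coulomb Branches with Arbitrary Gauge Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof, Klyuev, Rains and Stryker classified positive twisted traces on quantized Kleinian singularities of type A, which are the Coulomb branches with gauge group $\mathbb C^\times$. Klyuev extended this to tori. We treat every connected reductive group $G$ and every representation $N$. For masses with $|\operatorname{Re}b|<\frac12$, we show that positive traces correspond bijectively to nonzero Weyl-invariant nonnegative exponential polynomials with exponents in an explicit polytope. We extend this to other masses under a gap condition, which is vacuous for quivers without loops; on certain hyperplanes one may also add a trace of a proper quotient. As applications, we prove that the sphere trace is positive and determine when it is the only positive trace. For $\operatorname{Sym}^k(\mathbb C^2/\mathbb Z_n)$ this happens exactly when $n\le4$.

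## 1 Introduction

Let $\mathcal A$ be an algebra with an antilinear automorphism $\rho$. A *positive trace* is a linear functional $T$ with $T(a\rho(a))>0$ for all $a\ne0$. When $\mathcal A$ quantizes a hyperKähler cone, such traces encode, by [ES], the unitary short star-products that Beem, Peelaers and Rastelli found in superconformal field theory [BPR].

For Kleinian singularities of type $A_{n-1}$, positive traces were classified in [EKRS], where the problem of finding a higher-dimensional theory was also posed. A natural setting for it is given by the quantized Coulomb branches of Braverman, Finkelberg and Nakajima [BFN]. They depend on a reductive group $G$, a representation $N$, and parameters called masses. The case of [EKRS] is $G=\mathbb C^\times$, $N=\mathbb C^n$.

Klyuev [K1] solved the problem for all tori $G$ and all masses. For nonabelian $G$ much less is known. Klyuev and Vulakh [KV] treated the generic quantizations of type D Kleinian singularities that come from type A, and a $K$-theoretic example of rank one. One particular trace, the *sphere trace* of Gaiotto and Okazaki [GO], was constructed by Zhang [Z] for quivers and by Klyuev [K2] for all conical Coulomb branches. Its positivity is expected on physical grounds [G], and a proof is asked for in [KV].

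In this paper we classify positive traces for arbitrary $(G,N)$. Let $\xi_j$ be the nonzero weights of $N$, and suppose first that the masses satisfy $|\operatorname{Re}b_j|<\frac12$. We prove that the positive traces are exactly the integrals against the weight functions
$$
w=F\cdot\frac{\prod_{\alpha>0}\big(e^{\pi i\alpha}-e^{-\pi i\alpha}\big)^2}{\prod_j2\cos\pi(\xi_j+b_j)},\qquad F=\sum_\eta c_\eta e^{2\pi i\eta}\neq0 .
$$
Here $F$ is Weyl-invariant and, after a twist determined by $\rho$, is a Laurent polynomial that is nonnegative on the split real torus. Its exponents must satisfy
$$
|\eta(y)|<\frac12\sum_j|\xi_j(y)|-\sum_{\alpha>0}|\alpha(y)|\qquad\text{for all real }y\ne0 .
$$
The choice $F=1$ gives the sphere trace. The algebras covered include truncated shifted Yangians of type ADE and spherical cyclotomic rational Cherednik algebras.

The main result, Theorem 4.6, also allows masses outside the strip. As in [EKRS], the corresponding factors drop out of the denominator. For *resonant* masses, which form a locally finite union of hyperplanes, one may add a semidefinite trace of a proper quotient of $\mathcal A$.

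Both [EKRS] and [K1] first obtain formulas for all twisted traces and then select the positive ones. They use an inner grading of $\mathcal A$ by all coweights, which is absent for nonabelian $G$. We use positivity from the start. Each regular coweight $\lambda$ yields a measure on the subspace $\operatorname{Re}x=\lambda/2$, and comparing these measures produces a single meromorphic function $w$. A Bessel inequality then controls the poles and zeros of $w$, and shows that subtracting the integral against $w$ leaves a semidefinite trace.

**Remark 1.1.** Two questions remain open, and neither arises for masses in the strip. First, we exclude a bounded range of real parts for the masses of weights proportional to roots; see condition (G) and Example 5.5. Second, at resonant masses we do not describe the semidefinite traces of proper quotients. For tori this is part of [K1]. These traces do not affect the existence of a positive trace.

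Section 2 contains the algebraic part and a bound on the moments of a trace. In Section 3 we construct positive traces, and in Section 4 we prove that there are no others. Section 5 is devoted to examples.

## 2 Quantized Coulomb branches and twisted traces

### 2.1 Difference operators

Let $G$ be a connected complex reductive group of rank $d\ge1$, with Cartan subalgebra $\mathfrak t$, Weyl group $W$, cocharacter lattice $Y$ and character lattice $X$. Put $V=Y\otimes\mathbb R$, so that $\mathfrak t=V\oplus iV$, and fix a $W$-invariant inner product on $V$. A *root hyperplane* is a set $\{\alpha=k\}$, where $\alpha$ is a root and $k\in\mathbb Z$. Let $S=\mathbb C[\mathfrak t]$, and let $S_{\rm loc}$ be its localization at all $\alpha-k$.

Decompose $N$ into irreducible summands and assign a complex *mass* to each. Let $\xi_j$ be the nonzero weights of $N$, listed with multiplicity. Let $b_j$ be the mass of the summand containing $\xi_j$, and put $\ell_j=\xi_j+b_j$.

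For $n\in\mathbb Z$, let $[n]$ be the set of elements of $\frac12+\mathbb Z$ between $0$ and $n$, and let $n_+=\max(n,0)$. For $\lambda\in Y$ put
$$
(\tau^\lambda f)(x)=f(x-\lambda),\qquad r^\lambda=\prod_{j:\ \xi_j(\lambda)<0}\ \prod_{s\in[\xi_j(\lambda)]}(\ell_j-s)\cdot\tau^\lambda .
$$
Then $\mathcal B=\bigoplus_\lambda Sr^\lambda$ and $\mathcal B_{\rm loc}=\bigoplus_\lambda S_{\rm loc}r^\lambda$ are algebras with an action of $W$, and
$$
Q_\lambda:=r^\lambda r^{-\lambda}=\prod_j\prod_{s\in[\xi_j(\lambda)]}(\ell_j-s).\tag{2.1}
$$
We write elements of $\mathcal B_{\rm loc}$ as $a=\sum a_\lambda r^\lambda$.

We need only the following description of the Coulomb branch. It is the residue construction of [K2, Sections 2, 3], which builds on [BFN, Sections 5, 6]. We have changed the signs of $x$ and of the masses to match [EKRS].

**Theorem 2.1** ([BFN], [K2]). *Regard the masses as independent variables adjoined to $S$. The quantized Coulomb branch at $\hbar=1$ is the algebra of all $a=\sum a_\lambda r^\lambda=\sum c_\lambda\tau^\lambda\in\mathcal B_{\rm loc}^W$ such that, along every root hyperplane $\{\alpha=k\}$ and for every $\lambda$,*

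1. *$a_\lambda$ has at most a simple pole;*
2. *$c_\lambda+c_{s_\alpha\lambda+k\alpha^\vee}$ has no pole.*

*For each $\lambda$ this algebra contains an element with*
$$
a_\lambda=\prod_{\alpha:\ \alpha(\lambda)>0}\ \prod_{k=0}^{\alpha(\lambda)-1}(\alpha-k)^{-1}.\tag{2.2}
$$

We denote by $\mathcal A$ the specialization of this algebra at numerical masses. It still embeds in $\mathcal B_{\rm loc}$, because the monopole basis of [BFN, Section 6] is triangular with leading coefficients independent of the masses. Thus
$$
\mathcal B^W\subset\mathcal A\subset\mathcal B_{\rm loc}^W ,
$$
the coefficients of elements of $\mathcal A$ have at most simple poles, and $\mathcal A$ contains elements satisfying (2.2).

### 2.2 Conjugations

Put $f^*(x)=\overline{f(-\bar x)}$. Consider the list of pairs $(N',b)$ formed by a summand of $N$ and its mass. Throughout we impose the *reality condition*: the list of pairs $(N',-\bar b)$ is obtained from this list by reordering it and replacing some pairs $(N',b)$ by $(N'^*,-b)$. For instance, imaginary masses require no replacements.

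Let $J$ index the weights of the summands that are not replaced. Then, as multisets,
$$
\{\ell_j^*\}=\{-\ell_j\}_{j\in J}\cup\{\ell_j\}_{j\notin J}.\tag{2.3}
$$
Comparing linear parts shows that the $\xi_j$ with $j\notin J$ split into pairs $\pm\xi$. Let $\zeta_0$ be the sum of one weight from each pair. Fix $\zeta\in V^*$ such that $\zeta-\zeta_0$ takes even integer values on coroots, and set
$$
\rho(fr^\lambda)=\kappa(\lambda)f^*r^{-\lambda},\qquad \kappa(\lambda)=(-1)^{\sum_j\xi_j(\lambda)_++\sum_{\alpha>0}\alpha(\lambda)}e^{-\pi i\zeta(\lambda)}.
$$
For tori this is the formula used in [K1].

**Proposition 2.2.** *The map $\rho$ is an antilinear automorphism of $\mathcal B_{\rm loc}$. It commutes with $W$ and restricts to an automorphism of $\mathcal A$. Its square multiplies $S_{\rm loc}r^\lambda$ by*
$$
t(\lambda)=(-1)^{\sum_j\xi_j(\lambda)}e^{2\pi i\zeta(\lambda)}.
$$

*Proof.* We work with variable masses and then specialize. Let $*$ act on the mass variables by the signed permutation given by the reality condition, so that (2.3) holds identically. Put $\gamma=\prod_{j\in J}\Gamma(\ell_j+\frac12)$ and
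$$
\rho'(c\,\tau^\lambda)=\gamma^{-1}c^*\tau^{-\lambda}\gamma .
$$
This is an antilinear homomorphism commuting with $W$. By (2.3) and $\Gamma(z+1)=z\Gamma(z)$,
$$
\rho'(r^\lambda)=(-1)^{\sum_{j\in J}(-\xi_j(\lambda))_+}\,r^{-\lambda}.
$$
So $\rho$ differs from $\rho'$ by rescaling $r^\lambda$ by the character
$$
(-1)^{\sum_{j\in J}\xi_j(\lambda)+\sum_{\alpha>0}\alpha(\lambda)}e^{-\pi i(\zeta-\zeta_0)(\lambda)}.
$$
This character is trivial on coroots, hence $W$-invariant.

Clearly $\rho$ preserves condition (1) of Theorem 2.1. Condition (2) is preserved by $c\,\tau^\lambda\mapsto c^*\tau^{-\lambda}$ and by the rescaling. Conjugation by $\gamma$ multiplies $c_\lambda$ by $\gamma(x-\lambda)/\gamma(x)$. This function has no pole along $\{\alpha=k\}$, since the masses are variables. Its restriction to that hyperplane is the same for $\lambda$ and $s_\alpha\lambda+k\alpha^\vee$, since $\gamma$ is $W$-invariant. Hence $\rho(\mathcal A)\subset\mathcal A$.

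Finally, $\overline{\kappa(\lambda)}\kappa(-\lambda)=t(\lambda)$ is trivial on coroots, so $\rho^2$ is bijective on $\mathcal A$. ∎

### 2.3 Resonant masses

Call the masses *resonant* if there is a nontrivial relation $\sum c_j\xi_j=0$ of minimal support, with coprime integer coefficients, such that
$$
\sum c_jb_j\in\tfrac12\sum|c_j|+\mathbb Z_{\ge0}.
$$
There are finitely many relations of this kind. So resonant masses form a locally finite union of hyperplanes, which misses the region where all $|\operatorname{Re}b_j|<\frac12$.

The next lemma combines standard arguments; cf. [MV], [Mo].

**Lemma 2.3.** *If the masses are not resonant, then $\mathcal B^W$ is simple.*

*Proof.* We have $\mathcal B^W\cong e(\mathcal B\rtimes W)e$ for the averaging idempotent $e$, so it suffices to show that $\mathcal B\rtimes W$ is simple. Let $I$ be a nonzero ideal. The summands $Sr^\lambda u$, $u\in W$, are $S$-bimodules twisted by distinct automorphisms of $S$. Hence $I$ meets one of them, and so $I\cap S\ne0$.

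Suppose that $I\cap S$ has a common zero $x$. Since $r^\lambda fr^{-\lambda}=\tau^\lambda(f)Q_\lambda$, the point $x-\lambda$ is also a common zero whenever $Q_\lambda(x)\ne0$. For those $j$ with $\ell_j(x)\in\frac12+\mathbb Z$, let $\epsilon_j$ be the sign of $\ell_j(x)$. By (2.1), $Q_\lambda(x)\ne0$ if $\epsilon_j\xi_j(\lambda)<0$ for all these $j$.

Lattice points in a nonempty open cone are Zariski dense, so these inequalities have no solution. By Gordan's alternative there is a nontrivial relation $\sum c_j\xi_j=0$ among these weights with $\epsilon_jc_j\ge0$. We may take it of minimal support, with coprime integer coefficients. Then
$$
\sum c_jb_j=\sum c_j\ell_j(x)=\sum|c_j|\,|\ell_j(x)|,
$$
so the masses are resonant. This contradiction shows that $1\in I$. ∎

### 2.4 Twisted traces

A *semidefinite trace* is a linear map $T\colon\mathcal A\to\mathbb C$ with $T(a\rho(a))\ge0$ for all $a$. The form $T(a\rho(a'))$ is then Hermitian. This gives $T(\rho(a))=\overline{T(a)}$ and the twisted trace identity
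$$
T(aa')=T\big(a'\rho^2(a)\big).\tag{2.4}
$$
Hence the kernel of the form is a two-sided ideal. We call $T$ *degenerate* if this ideal is nonzero, that is, if $T$ is not positive.

Let $\operatorname{Av}$ denote averaging over $W$. Given $T$ satisfying (2.4), define a $W$-invariant functional on $\mathcal B$ by
$$
L=T\circ\operatorname{Av}.
$$
For $0\ne\mu\in Y$, let $I_\mu\subset S$ be the ideal generated by all $R-\tau^\mu(R)$ with $R\in S^W$. It is nonzero, and $r^\mu I_{-\mu}=I_\mu r^\mu$. Since $\operatorname{Av}\big((R-\tau^\mu(R))fr^\mu\big)=[R,\operatorname{Av}(fr^\mu)]$, we have
$$
L(I_\mu r^\mu)=0.\tag{2.5}
$$

**Lemma 2.4.** *For each $\lambda\in Y$ there is a product $D_\lambda$ of factors $\alpha-k$, with $k\in\mathbb Z$ and $\alpha(\lambda)\ne0$, which lies in $I_{\lambda-u\lambda}$ for all $u\in W$ with $u\lambda\ne\lambda$.*

*Proof.* Let $\mu=\lambda-u\lambda\ne0$. Then $\mu$ lies in the coroot lattice and $(\mu,\lambda)>0$. If $x$ is a zero of $I_\mu$, then $x=u'x+\mu$ for some $u'\in W$.

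The stabilizer of $x$ in the affine Weyl group is the common stabilizer of the real points $\operatorname{Re}x$ and $\operatorname{Re}x+\operatorname{Im}x$. It is therefore generated by reflections [Bo, Chapter V, §3.3]. So $\mu$ is a linear combination of coroots $\alpha^\vee$ with $\alpha(x)\in\mathbb Z$, and one of these has $\alpha(\lambda)\ne0$.

Thus the zero set of $I_\mu$ is covered by the countably many root hyperplanes with $\alpha(\lambda)\ne0$. Each of its irreducible components lies in one of them, and the Nullstellensatz gives the claim. ∎

If $f\in D_\lambda S$ and $h\in S$ is invariant under the stabilizer of $\lambda$, then (2.5) gives
$$
T\big(\operatorname{Av}(fr^\lambda)\operatorname{Av}(r^{-\lambda}h)\big)=\frac1{|W|}\sum_{u\in W}L\big(fr^\lambda r^{-u\lambda}u(h)\big)=\frac{L(fhQ_\lambda)}{|W\lambda|}.\tag{2.6}
$$
In the same way, if $\tau^{-\lambda}(f)\in D_{-\lambda}S$, then
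$$
T\big(\operatorname{Av}(r^{-\lambda})\operatorname{Av}(fr^\lambda)\big)=\frac1{|W|}\sum_{u\in W}L\big(r^{-u\lambda}r^\lambda\,\tau^{-\lambda}(f)\big)=\frac{L\big(\tau^{-\lambda}(fQ_\lambda)\big)}{|W\lambda|}.
$$
Put $K_\lambda=D_\lambda\,\tau^\lambda(D_{-\lambda})\,Q_\lambda$. Comparing the two formulas by (2.4), we obtain
$$
L(f)=t(\lambda)L\big(\tau^{-\lambda}(f)\big)\qquad\text{for } f\in K_\lambda S.\tag{2.7}
$$

### 2.5 Growth of the moments

Choose coordinates on $V$, and let $\|f\|$ be the sum of the absolute values of the coefficients of $f\in S$. The geometric step in the next proof is similar to the finiteness argument for Poisson traces in [ESch].

**Proposition 2.5.** *There is a constant $C$ such that $|L(f)|\le C^{n+1}n!\,\|f\|$ for all $f\in S$ of degree at most $n$.*

*Proof.* Let $k_\lambda$ be the top homogeneous part of $K_\lambda$. It is a product of roots and weights that do not vanish at $\lambda$.

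Suppose that $(x,p)\in\mathfrak t\times\mathfrak t^*$ satisfies $p(\lambda)k_\lambda(x)^2=0$ for all $\lambda\in Y$. Let $Z$ be the intersection of the kernels of the roots and weights vanishing at $x$. For $\lambda\in Z\cap Y$ we have $k_\lambda(x)\ne0$, so $p(\lambda)=0$. These $\lambda$ span $Z$, hence $p(x)=0$. By the Nullstellensatz there is a finite expansion
$$
p(x)^s=\sum_{\lambda\ne0} p(\lambda)\,k_\lambda(x)^2\,h_\lambda(x,p),\tag{2.8}
$$
where $s\ge1$ and $h_\lambda$ is bihomogeneous of bidegree $(s-2\deg k_\lambda,\ s-1)$.

Define
$$
\Theta_\lambda=\begin{cases}e^{\partial_\lambda}-1,& t(\lambda)=1,\\[2pt] (1-t(\lambda))^{-1}\big(1-t(\lambda)e^{\partial_\lambda}\big)\partial_\lambda,& t(\lambda)\ne1.\end{cases}
$$
In both cases $\Theta_\lambda=\partial_\lambda+\cdots$ is a power series in $\partial_\lambda$ with bounded coefficients. Since $\partial_\lambda(K_\lambda^2S)\subset K_\lambda S$, equation (2.7) shows that $L$ vanishes on the image of the operator
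$$
\Omega=\sum_\lambda\Theta_\lambda\, K_\lambda^2\,h_\lambda(x,\partial).
$$

Write $\Omega=\sum_{j\ge0}\Omega_j$, where $\Omega_j$ lowers the degree by $j$. Let $S_n$ be the space of homogeneous polynomials of degree $n$. A partial derivative has norm at most $n$ on $S_n$, and multiplication by a fixed polynomial is bounded.

By (2.8), $\Omega_0$ differs from the $s$-th power of the Euler vector field by an operator of order less than $s$. So for large $n$ it is invertible on $S_n$, with inverse of norm at most $2n^{-s}$. Only the terms $\partial_\lambda^k$ of $\Theta_\lambda$ with $k\le j+1$ contribute to $\Omega_j$. Hence $\|\Omega_j|_{S_n}\|\le C_1^jn^{s+j}$ for $1\le j\le n$.

Put $u_n=\|L|_{S_n}\|/n!$. From $L\Omega_0=-\sum_{j\ge1}L\Omega_j$ and $n^j\le e^jn!/(n-j)!$ we get, for large $n$,
$$
u_n\le2\sum_{j=1}^n(eC_1)^ju_{n-j}.
$$
By induction, $u_n$ grows at most exponentially. ∎

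## 3 An integral formula for positive traces

### 3.1 Weight functions

As in [K1], we first pass to primitive weights. If $\xi_j=n\theta$ with $n>0$ and $\theta\in X$ primitive, replace $\ell_j$ by the $n$ functions
$$
\theta+\frac{b_j+k}{n},\qquad k=-\tfrac{n-1}2,\ -\tfrac{n-3}2,\ \dots,\ \tfrac{n-1}2 .
$$
We call the resulting functions $m=\theta+\beta$ the *elementary factors*. This replacement leaves $\kappa$ and $t$ unchanged, and multiplies the product in (2.1) by a positive constant.

An elementary factor is *light* if $|\operatorname{Re}\beta|<\frac12$, and *heavy* otherwise. If all $|\operatorname{Re}b_j|<\frac12$, then all factors are light. By (2.3), the multiset $\{\pm m\}$ is stable under $*$. So the heavy factors split into pairs which, up to signs, have the form $\theta+\beta$, $\theta-\bar\beta$. Put
$$
\zeta_\circ=\zeta+\sum_{\text{heavy pairs}}\theta,\qquad \mathbf P_\circ=\prod_{m\text{ light}}2\cos\pi m,\qquad \delta=\prod_{\alpha>0}\big(e^{\pi i\alpha}-e^{-\pi i\alpha}\big).
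$$
The coset $\zeta_\circ+2X$ is independent of the choices and is $W$-stable. Define
$$
\Delta(y)=\frac12\sum_{\theta+\beta\text{ light}}|\theta(y)|-\sum_{\alpha>0}|\alpha(y)|,\qquad \nabla=\{\eta\in V^*:\ |\eta(y)|<\Delta(y)\text{ for all }0\ne y\in V\}.
$$
The set $\nabla$ is bounded and convex. It may be empty.

Let $\mathcal C$ be the cone of $W$-invariant sums
$$
F=\sum_{\eta\in(\zeta_\circ+X)\cap\nabla}c_\eta e^{2\pi i\eta}\qquad\text{such that}\qquad e^{-2\pi i\zeta_\circ}F\ge0\ \text{ on }\ \tfrac12Y+iV .
$$
A basis of $X$ identifies $e^{-2\pi i\zeta_\circ}F$ with a Laurent polynomial in $d$ variables. The inequality then says that this polynomial is nonnegative on $(\mathbb R^\times)^d$.

Put $\mathfrak t_\lambda=\frac\lambda2+iV$. For a meromorphic function $w$ on $\mathfrak t$ we write
$$
w_\lambda=\kappa(\lambda)Q_\lambda w .
$$

**Lemma 3.1.** *Let $F$ be meromorphic and $w=\delta^2F/\mathbf P_\circ$. Almost everywhere on $\mathfrak t_\lambda$, the function $w_\lambda$ is the product of $e^{-2\pi i\zeta_\circ}F$ and a positive function.*

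*Proof.* Write $x=\frac\lambda2+z$ with $z\in iV$. Let $m=\theta+\beta$ and $n=\theta(\lambda)$. The reflection formula for $\Gamma$ gives
$$
\frac{\prod_{s\in[n]}(m(x)-s)}{\cos\pi m(x)}=\frac{(-1)^{n_+}}\pi\,\Gamma\Big(\frac{1+|n|}2+m(z)\Big)\Gamma\Big(\frac{1+|n|}2-m(z)\Big).
$$
Multiply this over all elementary factors. We have $m^*(z)=\overline{m(z)}$, and $*$ acts on $\{\pm m\}$ without fixed points. So the Gamma factors split into complex conjugate pairs, and the product has sign $(-1)^{\sum\xi_j(\lambda)_+}$.

On $\mathfrak t_\lambda$, the function $\delta^2=\prod_{\alpha>0} e^{-2\pi i\alpha}(e^{2\pi i\alpha}-1)^2$ has sign $(-1)^{\sum_{\alpha>0}\alpha(\lambda)}$, and $e^{2\pi i\zeta}$ has phase $e^{\pi i\zeta(\lambda)}$. These three phases cancel $\kappa(\lambda)$.

What remains is a factor $4e^{2\pi i\theta}\cos\pi(\theta+\beta)\cos\pi(\theta-\bar\beta)$ for each heavy pair. On $\mathfrak t_\lambda$ it equals $4|e^{2\pi i\theta}|\,|\cos\pi(\theta+\beta)|^2$. ∎

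### 3.2 Construction of the traces

Let $U\subset V$ be open. A holomorphic function on the tube $U+iV$ *decays* if, for $\operatorname{Re}x$ in any compact subset of $U$, it is $O(e^{-\varepsilon|\operatorname{Im}x|})$ for some $\varepsilon>0$. We write $|dx|$ for Lebesgue measure on translates of $iV$.

The contour shift below is the one used in [EKRS], [K1] and [K2]. For the sphere trace, formula (3.1) is the inner product used in the physics literature [DFPY], [G].

**Proposition 3.2.** *Let $F\in\mathcal C$ and $w=\delta^2F/\mathbf P_\circ$. Then the integral*
$$
T_F(a)=\int_{iV}a_0\,w\,|dx|,\qquad a\in\mathcal A,
$$
*converges, and*
$$
T_F(a\rho(a))=\sum_{\lambda\in Y}\int_{\mathfrak t_\lambda}|a_\lambda|^2\,w_\lambda\,|dx|.\tag{3.1}
$$
*In particular, $T_F$ is a positive trace if $F\ne0$.*

*Proof.* Let $f\in S_{\rm loc}$ have poles of order at most two. We claim that $fQ_\lambda w$ is holomorphic and decays on the tube over a neighborhood of the segment $[0,\frac\lambda2]$.

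The function $f\delta^2$ is entire. For a light factor $m=\theta+\beta$, the only half-integer values that $m$ can take on this tube lie in $[\theta(\lambda)]$. So $Q_\lambda/\mathbf P_\circ$ is holomorphic there. Estimating the factors one at a time, each as a function of one variable, we bound $f\delta^2Q_\lambda/\mathbf P_\circ$ by a polynomial times $e^{-2\pi\Delta(\operatorname{Im}x)}$. The exponents of $F$ lie in $\nabla$, which proves the claim.

Taking $\lambda=0$ gives convergence. Next,
$$
(a\rho(a))_0=\sum_\lambda\kappa(\lambda)\,a_\lambda\,\tau^\lambda(a_\lambda^*)\,Q_\lambda .
$$
The claim applies to $f=a_\lambda\tau^\lambda(a_\lambda^*)$, so we may move the contour in the $\lambda$-th term to $\mathfrak t_\lambda$. There $\tau^\lambda(a_\lambda^*)=\overline{a_\lambda}$, which gives (3.1). If $F\ne0$, then $w_\lambda>0$ almost everywhere on $\mathfrak t_\lambda$ by Lemma 3.1. ∎

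## 4 Classification of positive traces

### 4.1 Analytic lemmas

A measure $\nu$ on $y+iV$ has an *exponential moment* if $\int e^{\varepsilon|x|}d|\nu|<\infty$ for some $\varepsilon>0$. We use two classical facts.

**Lemma 4.1.**

1. *A complex measure with an exponential moment is determined by its integrals against polynomials. If it is positive, polynomials are dense in its $L^2$ space.*
2. *Let $\phi$ be a linear functional on $\mathbb C[v_1,\dots,v_d]$ with $\phi(f\bar f)\ge0$ for all $f$, and $|\phi(v_k^n)|\le C^{n+1}n!$ for all $k,n$. Then $\phi$ is given by a positive measure on $\mathbb R^d$ with an exponential moment.*

*Proof.* 1. The Fourier transform of the measure is holomorphic in a tube around the real space, so it is determined by its Taylor series at $0$. For density, apply this to $f\nu$, where $f$ is orthogonal to all polynomials.

2. Nussbaum's theorem [Nu] (see also [Sch, Chapter 14]) states that a functional nonnegative on squares is given by a positive measure if $\sum_n\phi(v_k^{2n})^{-1/2n}=\infty$ for every $k$. Our bound implies this condition. It also shows that $\cosh\varepsilon v_k$ is integrable for small $\varepsilon$. ∎

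The next lemma is a version of Bochner's tube theorem.

**Lemma 4.2.** *Suppose that the convex hull of $y_1,\dots,y_k\in V$ has nonempty interior $U$. Let $\phi\colon S\to\mathbb C$ be given, for each $j$, by a complex measure $\nu_j$ on $y_j+iV$ with an exponential moment. Then there is a decaying holomorphic function $h$ on $U+iV$ such that*
$$
\phi(f)=\int_{y+iV}fh\,|dx|\qquad\text{for all } y\in U,\ f\in S .
$$

*Proof.* The functions $\int e^{p(x)}d\nu_j(x)$ of $p\in\mathfrak t^*$ are holomorphic for $|\operatorname{Im}p|<2\varepsilon$, for some $\varepsilon>0$. They have the same Taylor series at $0$, so they all equal one function $\Phi$. For $|\operatorname{Im}p|\le\varepsilon$ and $y\in U$ this gives
$$
|\Phi(p)|\le C\min_je^{\operatorname{Re}p(y_j)}\le C\,e^{\operatorname{Re}p(y)-\operatorname{dist}(y,\partial U)\,|\operatorname{Re}p|}.
$$
Therefore $h(x)=(2\pi)^{-d}\int_{V^*}\Phi(p)e^{-p(x)}dp$ is holomorphic on $U+iV$. Move the contour to $V^*+iq$, where $|q|=\varepsilon$ and $q(\operatorname{Im}x)=-\varepsilon|\operatorname{Im}x|$. This shows that $h$ decays.

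By Fourier inversion, $\Phi(p)=\int_{y+iV}e^{p(x)}h(x)|dx|$ for real $p$. Differentiating at $p=0$ finishes the proof. ∎

### 4.2 The weight function of a semidefinite trace

Fix a semidefinite trace $T$, and let $L=T\circ\operatorname{Av}$. We say that a meromorphic function $w$ *represents $T$ over* a nonempty open convex set $U\subset V$ if, for some nonzero $M\in S$, the function $Mw$ is holomorphic and decays on $U+iV$, and
$$
L(f)=\int_{y+iV}fw\,|dx|\qquad\text{for all } f\in MS,\ y\in U.\tag{4.1}
$$
We may replace $M$ by any nonzero multiple. So by Lemma 4.1(1), two functions representing $T$ over $U$ coincide on $U+iV$.

Call $\lambda\in Y$ *regular* if no root vanishes on it. Put $M_\lambda=\kappa(\lambda)\,D_\lambda\,\tau^\lambda(D_\lambda^*)\,Q_\lambda$.

**Proposition 4.3.** *There is a unique meromorphic function $w$ on $\mathfrak t$ that represents $T$ over every bounded $U$. It has the following properties.*

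1. *Let $\Lambda$ be a finite set of regular coweights that affinely spans $V$. Over the interior of the convex hull of $\frac12\Lambda$, one can take for $M$ the least common multiple of the $M_\lambda$, $\lambda\in\Lambda$.*
2. *The function $w$ is $W$-invariant, and $w(x+\lambda)=t(\lambda)w(x)$ for $\lambda\in Y$.*
3. *For every $\lambda\in Y$, we have $w_\lambda\ge0$ almost everywhere on $\mathfrak t_\lambda$.*

*Proof.* Let $\lambda$ be regular, $f\in S$ and $a=\operatorname{Av}(fD_\lambda r^\lambda)$. Then
$$
\rho(a)=\kappa(\lambda)\operatorname{Av}\big(r^{-\lambda}\,\tau^\lambda(f^*D_\lambda^*)\big).
$$
The stabilizer of $\lambda$ is trivial, so (2.6) gives
$$
L\big(M_\lambda f\,\tau^\lambda(f^*)\big)=|W|\,T(a\rho(a))\ge0 .
$$
On $\mathfrak t_\lambda$ we have $\tau^\lambda(f^*)=\bar f$. By Proposition 2.5 and Lemma 4.1(2), the functional $f\mapsto L(M_\lambda f)$ is given by a positive measure $\nu_\lambda$ on $\mathfrak t_\lambda$ with an exponential moment.

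Let $\Lambda$ and $M$ be as in (1). Apply Lemma 4.2 to the functional $f\mapsto L(Mf)$ and the measures $(M/M_\lambda)\nu_\lambda$. The function $h/M$ represents $T$ over the interior of the convex hull of $\frac12\Lambda$. These sets exhaust $V$, and the functions agree on overlaps. This defines $w$ and proves (1).

Since $L$ is $W$-invariant, $u(w)$ represents $T$ for every $u\in W$. By (2.7), so does $t(\lambda)w(x-\lambda)$. Uniqueness now gives (2).

For regular $\lambda$, take $M$ satisfying (4.1) near $\frac\lambda2$. The measures $|M|^2\nu_\lambda$ and $|MD_\lambda|^2w_\lambda|dx|$ on $\mathfrak t_\lambda$ have the same moments, so they are equal. This proves (3) for regular $\lambda$.

Now write $w=\delta^2F/\mathbf P_\circ$. By (2), the function $e^{-2\pi i\zeta_\circ}F$ is $Y$-periodic. So by Lemma 3.1, the validity of (3) depends only on $\lambda$ modulo $2Y$. Every coset of $2Y$ contains a regular coweight. ∎

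We call $w$ the *weight function* of $T$. It depends additively on $T$, and the weight function of $T_F$ is $\delta^2F/\mathbf P_\circ$.

### 4.3 A Bessel inequality

So far $w$ computes $L$ only on an ideal of $S$. Positivity turns this into an estimate on all of $\mathcal A$.

**Proposition 4.4.** *For every $a\in\mathcal A$,*
$$
\sum_{\lambda\in Y}\int_{\mathfrak t_\lambda}|a_\lambda|^2\,w_\lambda\,|dx|\le T(a\rho(a)).
$$
*In particular, these integrals converge. Moreover, $T$ is degenerate if and only if $w=0$, and in that case the kernel of its form contains a nonzero element of $S^W$.*

*Proof.* Let $\Sigma\subset Y$ be a finite $W$-stable set containing all $\lambda$ with $a_\lambda\ne0$. Choose a nonzero polynomial $M'$ that can be used in (4.1) over a set containing $\frac12\Sigma$, and that lies in $I_{\lambda-\mu}$ for all distinct $\lambda,\mu\in\Sigma$. Then choose a nonzero $M\in S^W$ such that $M$ and all $M\tau^\lambda(a_\mu^*)$, $\lambda,\mu\in\Sigma$, lie in $M'S$.

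Let $c=\sum_{\lambda\in\Sigma}Mf_\lambda r^\lambda$, where $f_\lambda\in S$ and $f_{u\lambda}=u(f_\lambda)$ for $u\in W$. Then $c\in\mathcal B^W$. For $a'\in\{a,c\}$ we have
$$
c\,\rho(a')=\sum_{\lambda,\mu\in\Sigma}\kappa(\mu)\,Mf_\lambda\,\tau^\lambda\big((a'_\mu)^*\big)\,r^\lambda r^{-\mu}\in\mathcal B^W .
$$
By (2.5), $L$ vanishes on the terms with $\lambda\ne\mu$. The other terms are computed by (4.1) with $y=\frac\lambda2$. Thus the inequality $T((a-c)\rho(a-c))\ge0$ reads
$$
\sum_{\lambda\in\Sigma}\int_{\mathfrak t_\lambda}\Big(2\operatorname{Re}\big(Mf_\lambda\overline{a_\lambda}\big)-|Mf_\lambda|^2\Big)w_\lambda\,|dx|\le T(a\rho(a)).\tag{4.2}
$$

The positive measures $\omega_\lambda=(|M|^2+|Ma_\lambda|)\,w_\lambda|dx|$ have exponential moments, by the choice of $M$. The left side of (4.2) is continuous in $(f_\lambda)\in\bigoplus L^2(\omega_\lambda)$. By Lemma 4.1(1) and averaging over $W$, inequality (4.2) holds for all $W$-equivariant families of bounded measurable functions $f_\lambda$.

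Take $f_\lambda=a_\lambda/M$ on the set where $|M|\ge\varepsilon$ and $|x|\le\varepsilon^{-1}$, and $f_\lambda=0$ elsewhere. These functions are bounded, since $M\overline{a_\lambda}$ is a polynomial on $\mathfrak t_\lambda$. Letting $\varepsilon\to0$ gives the inequality by monotone convergence.

If $w\ne0$, the inequality shows that $T$ is positive. If $w=0$, choose a $W$-invariant $M$ in (4.1). Then $T(M\rho(M))=L(MM^*)=0$. ∎

### 4.4 Poles and zeros of the weight function

We now impose the *gap condition*:

**(G)** No elementary factor $\theta+\beta$ with $\theta$ proportional to a root satisfies $\frac12\le|\operatorname{Re}\beta|<1$.

It holds whenever all $|\operatorname{Re}b_j|<\frac12$. It holds for all masses if no nonzero weight of $N$ is proportional to a root.

**Proposition 4.5.** *Under condition (G), the function $F=w\mathbf P_\circ/\delta^2$ belongs to $\mathcal C$.*

*Proof.* By Proposition 4.3 and Lemma 3.1, $F$ is $W$-invariant, and $e^{-2\pi i\zeta_\circ}F$ is $Y$-periodic and nonnegative almost everywhere on $\frac12Y+iV$. We must show that $F$ is entire and that its exponents lie in $\nabla$.

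By Proposition 4.3(1), the poles of $F$ lie on hyperplanes $H=\{\theta=c\}$ with $\theta\in X$ primitive. Using periodicity and changing the sign of $\theta$, we may assume $0\le\operatorname{Re}c\le\frac12$. Let $n(\beta)$ be the number of elementary factors equal to $\pm(\theta+\beta)$. Then
$$
\operatorname{ord}_H\mathbf P_\circ=\begin{cases}n(\frac12-c),&\operatorname{Re}c>0,\\ 0,&\operatorname{Re}c=0,\end{cases}\qquad\quad
\operatorname{ord}_HQ_\lambda=\begin{cases}n(\frac12-c),&\theta(\lambda)=1,\\ 0,&\theta(\lambda)=0,\\ n(-\frac12-c),&\theta(\lambda)=-1.\end{cases}
$$
A root proportional to $\theta$ equals $\pm\theta$ or $\pm2\theta$, because $\alpha(\alpha^\vee)=2$. So $H$ can be a root hyperplane only if $c\in\{0,\frac12\}$.

Note also that if $\theta(\lambda)=2\operatorname{Re}c$, then $H\cap\mathfrak t_\lambda$ is a real hyperplane in $\mathfrak t_\lambda$. Near a generic point of it, a meromorphic function of order $k$ along $H$ has absolute value comparable to $|\theta-c|^k$. It is integrable there only if $k\ge0$.

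*Case 1: $0<\operatorname{Re}c<\frac12$.* Let $A=\{-1,1\}$ if $\theta$ is proportional to a root, and $A=\{0,1\}$ otherwise. No root vanishes identically on $\{\theta=k\}$ for $k\in A$. Hence there is a finite set $\Lambda$ of regular coweights that affinely spans $V$ and has $\theta(\Lambda)=A$.

The tube in Proposition 4.3(1) meets $H$. If $A=\{-1,1\}$, then $n(-\frac12-c)=0$ by (G). So in both cases the least common multiple of the $M_\lambda$ has order $n(\frac12-c)$ along $H$. Thus $\operatorname{ord}_HF\ge0$.

*Case 2: $\operatorname{Re}c\in\{0,\frac12\}$ and $H$ is not a root hyperplane.* Choose $\lambda$ with $\theta(\lambda)=2\operatorname{Re}c$. Proposition 4.4 for $a=\operatorname{Av}(r^\lambda)$ shows that $Q_\lambda w$ is integrable on $\mathfrak t_\lambda$. Since $\operatorname{ord}_HQ_\lambda=\operatorname{ord}_H\mathbf P_\circ$, we get $\operatorname{ord}_HF\ge0$.

*Case 3: $H$ is a root hyperplane.* If $c=0$, translate $H$ so that $c=1$. Then $H=\{\alpha=k\}$ with $k>0$. Take $\lambda=k\alpha^\vee$, so that $\alpha(\lambda)=2k$ and $\theta(\lambda)=2c$. The coefficient (2.2) has a simple pole along $H$, so Proposition 4.4 gives
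$$
\operatorname{ord}_H(Q_\lambda w)\ge2=\operatorname{ord}_H\delta^2 .
$$
If $c=\frac12$, then $\operatorname{ord}_HQ_\lambda=\operatorname{ord}_H\mathbf P_\circ$. If $c=1$, then $\operatorname{ord}_HQ_\lambda=n(\frac12)+n(-\frac12)=0$ by (G). Again $\operatorname{ord}_HF\ge0$.

So $F$ is entire. To bound its exponents, let $M$ satisfy (4.1) over a set containing the closed $1$-neighborhood of a fundamental parallelepiped of $Y$. For $y$ in that neighborhood and $v\in V$,
$$
|(M\delta^2F)(y+iv)|\le C\exp\Big(\pi\sum_{\theta+\beta\text{ light}}|\theta(v)|-\varepsilon|v|\Big).
$$

The same bound, with a different $C$, holds for $\delta^2F$ when $y$ lies in the parallelepiped. Indeed, if $p$ is a monic polynomial in one variable and $f$ is entire, then $|f(0)|\le\max_{|z|=1}|p(z)f(z)|$, by the maximum principle for $z^{\deg p}\,\bar p(1/z)f(z)$. We apply this along a unit vector at which the top homogeneous part of $M$ does not vanish.

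Now integrate over $V/Y$. The coefficient $d_\eta$ of $e^{2\pi i\eta}$ in $\delta^2F$, where $\eta\in\zeta_\circ+X$, satisfies
$$
|d_\eta|\,e^{-2\pi\eta(v)}\le C\exp\Big(\pi\sum_{\theta+\beta\text{ light}}|\theta(v)|-\varepsilon|v|\Big)\qquad\text{for all } v\in V .
$$
So $d_\eta\ne0$ implies $|\eta(v)|<\frac12\sum_{\rm light}|\theta(v)|$ for all $v\ne0$. In particular, only finitely many $d_\eta$ are nonzero.

Hence $e^{-2\pi i\zeta_\circ}F$ is a rational function without poles on the algebraic torus $\mathfrak t/Y$, that is, a Laurent polynomial. Newton polytopes add under multiplication, and that of $\delta^2$ has support function $\sum_{\alpha>0}|\alpha(v)|$. Therefore the exponents of $F$ lie in $\nabla$. ∎

### 4.5 The cone of positive traces

We can now prove the main result.

**Theorem 4.6.** *Let $\mathcal A$ be the quantized Coulomb branch of any pair $(G,N)$, with a conjugation $\rho$ as in Section 2.2. Assume condition (G).*

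1. *Every semidefinite trace on $\mathcal A$ has a unique decomposition $T=T_F+T'$, where $F\in\mathcal C$ and $T'$ is a degenerate semidefinite trace. Every such sum is semidefinite, and it is positive if and only if $F\ne0$.*
2. *If the masses are not resonant, then $T'=0$. Thus $F\mapsto T_F$ is a bijection from $\mathcal C\setminus\{0\}$ onto the set of positive traces.*

*In particular, this bijection holds for all $G$ and $N$ whenever all $|\operatorname{Re}b_j|<\frac12$.*

*Proof.* 1. Let $F\in\mathcal C$ be given by Proposition 4.5. By (3.1) and Proposition 4.4, the functional $T'=T-T_F$ is semidefinite. Its weight function is zero, so it is degenerate.

In any decomposition of this kind, $T'$ has weight function zero by Proposition 4.4. So $F$ is determined by $T$. The last assertion follows from Proposition 3.2.

2. By Proposition 4.4, the kernel of the form of $T'$ meets $\mathcal B^W$ in a nonzero ideal. By Lemma 2.3 it contains $1$, so $T'=0$. ∎

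The dimension of $\mathcal C$ is found as in the abelian case [K1].

**Corollary 4.7.** *Assume (G), and let $E=\nabla\cap(\zeta_\circ+2X)$.*

1. *A positive trace exists if and only if $E\ne\varnothing$.*
2. *The dimension of $\mathcal C$ is the number of $W$-orbits in $(\zeta_\circ+X)\cap\operatorname{conv}E$.*
3. *For nonresonant masses, there is exactly one positive trace up to scaling if and only if $|E|=1$.*

*Proof.* A Laurent polynomial that is nonnegative on $(\mathbb R^\times)^d$ has real coefficients. The vertices of its Newton polytope are even, since each vertex monomial dominates somewhere in every orthant. So the exponents of any $F\in\mathcal C$ lie in $\operatorname{conv}E$.

Conversely, $F_0=\sum_{\eta\in E}e^{2\pi i\eta}$ belongs to $\mathcal C$. For $\eta\in\operatorname{conv}E$, convexity gives $|e^{2\pi i(\eta-\zeta_\circ)}|\le e^{-2\pi i\zeta_\circ}F_0$ on $\frac12Y+iV$. So all small real $W$-invariant perturbations of $F_0$ with exponents in $(\zeta_\circ+X)\cap\operatorname{conv}E$ stay in $\mathcal C$. This proves (1) and (2).

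For (3), the midpoint of two distinct points of $E$ lies in $\zeta_\circ+X$ and is not $W$-conjugate to a vertex of $\operatorname{conv}E$. ∎

**Corollary 4.8.** *Suppose that all $|\operatorname{Re}b_j|<\frac12$, that the list of pairs $(N',b)$ is stable under $b\mapsto-\bar b$, and that $\zeta=0$. A positive trace exists if and only if the Coulomb branch is conical, that is, $\Delta(y)>0$ for all $y\ne0$. In that case the sphere trace $T_1$ is positive. It is the only positive trace up to scaling if and only if $\nabla\cap2X=\{0\}$.*

*Proof.* Here $\zeta_\circ=0$. The set $\nabla$ is nonempty exactly when $\Delta>0$ away from the origin, and then it contains $0$. Apply Proposition 3.2 and Corollary 4.7. ∎

## 5 Examples

**Example 5.1 (type A).** Let $G=\mathbb C^\times$ and $N=\mathbb C^n$. Then $\mathcal A$ is the algebra $\mathcal A_P$ of [EKRS] with $P(x)=\prod(x+b_j)$. The conjugations $\rho_+$ and $\rho_-$ of that paper, with twist $e^{2\pi ic}$, correspond to $\zeta=c-\frac n2$ and $\zeta=c-\frac n2+1$. If $\ell$ roots of $P$ lie in the open strip, then $\nabla=(-\frac\ell2,\frac\ell2)$. The decomposition in Theorem 4.6 is that of the last theorem of [EKRS, Section 4], with $T'$ equal to the sum of point evaluations appearing there.

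**Example 5.2 (type D).** Let $G={\rm SL}_2$ and $N=(\mathbb C^2)^n$ with $n\ge3$. The Coulomb branch is the Kleinian singularity $D_n$ [BFN, Lemma 6.9]. In the setting of Corollary 4.8 we have $X=\mathbb Z$ and $\nabla=(2-n,n-2)$. So the cone of positive traces has dimension $2\lfloor\frac{n-3}2\rfloor+1$. The masses need not be generic, and the quantization need not come from type A.

**Example 5.3 (quivers).** Take a quiver without loops, with dimensions $v_i\ge1$ and framings $f_i$, so that $G=\prod{\rm GL}_{v_i}$. No weight is proportional to a root, so Theorem 4.6 and Corollary 4.7 apply to all masses satisfying the reality condition.

Suppose that the masses of the edges vanish. Let $f_i^\circ$ be the number of light framing masses at the vertex $i$, and put
$$
e_i=f_i^\circ+\sum_{j\sim i}v_j-2v_i,\qquad q(\mathbf d)=\sum_id_i^2-\sum_{\text{edges }ij}d_id_j .
$$
The function $\Delta$ is linear on each cone where the order and the signs of all coordinates are fixed. The rays of these cones are spanned by the vectors $\pm1_I$, where $1_I$ is the indicator of a nonempty set $I$ of coordinates. If $I$ has $d_i$ elements at the vertex $i$, counting weights and roots gives $\Delta(1_I)=q(\mathbf d)+\frac12\sum e_id_i$. Therefore
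$$
\nabla=\Big\{\eta:\ |\eta(1_I)|<q(\mathbf d)+\tfrac12\sum_ie_id_i\ \text{ for all } I\ne\varnothing\Big\}.
$$

Now let the quiver be of type ADE, let all masses be light, and let all $e_i\ge0$. Then $\mathcal A$ is a truncated shifted Yangian whose dominant shift has coordinates $e_i$ [BFN2]. Take $\zeta=0$. Since $q(\mathbf d)\ge1$, the sphere trace is positive.

If all $e_i\le2$, every coordinate of $\eta\in\nabla$ has absolute value less than $2$, so $E=\{0\}$. If some $e_i\ge3$, then twice a coordinate function at $i$ lies in $E$. So *the positive trace is unique up to scaling if and only if $e_i\le2$ for all $i$.*

For $\mathbf v=(1,\dots,n-1)$ and $\mathbf f=(0,\dots,0,n)$, the algebra $\mathcal A$ is a central reduction of $U(\mathfrak{sl}_n)$. If all masses are light, then all $e_i=0$. A heavy pair gives $e_{n-1}\le-2$, and so $\nabla=\varnothing$. Thus a positive trace exists exactly when all $|\operatorname{Re}b_j|<\frac12$. This agrees with the known range of unitarity of the irreducible spherical principal series of ${\rm GL}_n(\mathbb C)$ [V].

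**Example 5.4 (symmetric powers).** Let $G={\rm GL}_k$ and $N=\mathfrak{gl}_k\oplus(\mathbb C^k)^n$ with $n\ge1$. Then $\mathcal A$ is a spherical cyclotomic rational Cherednik algebra, which quantizes $\operatorname{Sym}^k(\mathbb C^2/\mathbb Z_n)$ [KN]. Let the adjoint mass $b$ be real or imaginary with $|\operatorname{Re}b|<\frac12$. Let $\zeta$ be a real multiple of the determinant character, and let $\ell$ framing masses be light.

The adjoint weights cancel the roots in $\Delta$, so $\nabla=(-\frac\ell2,\frac\ell2)^k$. Hence $E=E_1^k$, where $E_1$ is the corresponding set for $k=1$. If the cone $\mathcal C$ has dimension $D$ for $k=1$, then in general
$$
\dim\mathcal C=\binom{D+k-1}{k}.
$$
In particular, for light masses and $\zeta=0$, *the positive trace is unique up to scaling if and only if $n\le4$, for every $k$.* For $k=1$ this is the uniqueness conjectured in [BPR] and proved in [EKRS].

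**Example 5.5 (the gap condition cannot be dropped).** In Example 5.4 take $k=2$, $n=1$, $\zeta=0$, framing mass $0$, and $0\le b<\frac12$. The weight function of $T_1$ is
$$
w(iv)=\frac{\sinh^2\pi(v_1-v_2)}{\sinh^2\pi(v_1-v_2)+\cos^2\pi b}\cdot\frac1{4\cosh\pi v_1\cosh\pi v_2}.
$$
By Theorem 2.1(2), the coefficient $a_0$ has no poles on $iV$. So, lifting elements to variable masses, we may let $b\to\frac12$ by dominated convergence.

The limit is a semidefinite trace with nonzero weight function. It is positive by Proposition 4.4, which does not use (G). But at $b=\frac12$ the adjoint factors are heavy, so $\Delta(1,0)=-\frac12$ and $\mathcal C=\{0\}$.
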